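\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{A power saving in the Alon-Roichman theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if a group of cardinality $n$ has a bounded expanding generating set, or merely a bounded generating set of polylogarithmic diameter, then $(\log n)^{8/9+o(1)}$ random elements generate an expander. More generally, in any family of finite groups, random generators improve the Alon-Roichman bound by a power of $\log n$ if and only if some generators do.
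\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Gamma$ is a finite group of cardinality $n$. The Cayley graph $G$ of $g_1,\ldots,g_k\in\Gamma$ is the $2k$-regular multigraph in which each $u\in \Gamma$ is joined to the vertices $g_i^{\pm1}u$. Let $1=\lambda_1(G)\ge\cdots\ge\lambda_n(G)$ be the eigenvalues of its normalized adjacency matrix, and put $\lambda(G)=\max_{i\ge2}|\lambda_i(G)|$. This parameter controls the edge boundary of every $\emptyset\ne U\subsetneq\Gamma$:
\begin{equation}\label{eq:mixing}
\left|\frac{E_G(U,\Gamma\smallsetminus U)}{\frac{2k}{n}|U|(n-|U|)}-1\right|\le\lambda(G).
\end{equation}
Random elements of $\Gamma$ are always independent and uniformly distributed.

\begin{theorem}[Alon-Roichman~\cite{AR94}]\label{thm:AR}
For every $\e\in(0,1)$ there is $c(\e)$ such that the Cayley graph $G$ of $k\ge c(\e)\log n$ random elements of $\Gamma$ satisfies $\lambda(G)\le\e$ with probability at least $\frac12$.
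\end{theorem}

Later proofs~\cite{LR04,LS04,CM08} give $c(\e)=O(1/\e^2)$. They also replace $n$ by the sum of the dimensions of the irreducible representations, but this sum is at least $\sqrt n$, so the order $\log n$ is unchanged. Naor~\cite{Nao12} derived the theorem from the uniform smoothness of the Schatten norms, and sharpened its isoperimetric conclusion for small subsets of Abelian groups.

Abelian groups need order $\log n$ generators however these are chosen. At the other extreme, two random elements suffice in simple groups of Lie type of bounded rank~\cite{BG08,BGGT15}. Lubotzky and Weiss~\cite{LW93} asked whether expansion depends only on the groups and not on their generators. For bounded generating sets the answer is negative~\cite{ALW01}, and there are even expanding families in which boundedly many random generators fail to expand~\cite{Jez26}. It is therefore natural to ask whether the existence of good generators says anything about random ones. We show that it does, in every finite group. Below, $\diam(\Gamma,S)$ is the diameter of the Cayley graph of a generating set $S$.

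\begin{theorem}\label{thm:main}
There is a universal constant $C$ for which the following holds. Let $\Gamma$ be a group of cardinality $n\ge16$, let $S$ generate $\Gamma$, and let $D\ge2$ be an integer. Assume that $\diam(\Gamma,S)\le D$, or that every element of $\Gamma$ has order at most $D$. If $\e\in(0,1)$ and
\begin{equation}\label{eq:main}
k\ge\frac{C}{\e^3}\,\big(|S|\log D\big)^{1/9}(\log n)^{8/9}(\log\log n)^6,
\end{equation}
then the Cayley graph $G$ of $k$ random elements of $\Gamma$ satisfies $\lambda(G)\le\e$ with probability at least $1-\exp(-(\log n)^{8/9})$.
\end{theorem}

Expanders have logarithmic diameter. Hence $(\log n)^{8/9}(\log\log n)^7$ random elements suffice in every expanding family of groups, and in particular in the finite quotients of any group with Kazhdan's property (T). For such families, when $k=\lceil\log n\rceil$, the error in~\eqref{eq:mixing} is at most $(\log n)^{-1/27+o(1)}$ for sets of all sizes. The second alternative in Theorem~\ref{thm:main} gives the same conclusions for boundedly generated groups whose elements have polylogarithmic order. We also obtain the following criterion.

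\begin{corollary}\label{cor:equiv}
For finite groups $\Gamma_j$ of cardinalities $n_j\to\infty$, the following are equivalent.
\begin{enumerate}
\item For some $c>0$, the Cayley graph $G_j$ of $\lceil(\log n_j)^{1-c}\rceil$ random elements of $\Gamma_j$ satisfies $\lambda(G_j)\to0$ in probability.
\item For some $c>0$ and all large $j$, the group $\Gamma_j$ has a Cayley graph with at most $(\log n_j)^{1-c}$ generators and $\lambda_2\le1-c$.
\item For some $c>0$ and all large $j$, the group $\Gamma_j$ has a generating set $S_j$ with
$$|S_j|\log\big(1+\diam(\Gamma_j,S_j)\big)\le(\log n_j)^{1-c}.$$
\end{enumerate}
\end{corollary}

For generation in place of expansion, Lubotzky~\cite{Lub02} proved that $|S|+O(\log\log n)$ random elements suffice. We do not know whether $|S|(\log D)(\log\log n)^{O(1)}$ random elements always give an expander, and we do not expect the exponent $8/9$ to be optimal. Our proof depends on the classification of the finite simple groups, through Schreier's conjecture and three facts listed in Section~\ref{sec:count}.

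\subsection{Imprimitivity and small set expansion}

For a unitary representation $\pi$ of $\Gamma$, write
$$
A_\pi=\frac1{2k}\sum_{i=1}^k\big(\pi(g_i)+\pi(g_i)^*\big).
$$
Then $\lambda(G)$ is the maximum of the operator norm $\|A_\pi\|$ over the nontrivial irreducible representations $\pi$.

A plain union bound over $\pi$ cannot prove Theorem~\ref{thm:main}. For instance, the lamplighter group $\Z_2\wr\Z_m$ has at least $2^m/m$ irreducible representations, and each of them has $\|A_\pi\|=1$ with probability at least $(2m)^{-k}$. The union bound thus needs order $\log n/\log\log n$ generators. But these failures have a common cause: the generators already fail to expand in the quotient $\Z_m$.

We therefore compare each representation with a simpler one. A suitable normal subgroup splits the space of $\pi$ into blocks, which $\Gamma$ permutes. A vector that is concentrated on few blocks is controlled by the expansion of small sets in this permutation action. A vector that is spread over many blocks is controlled by the randomness in the normal subgroup, and the probability of failure decays exponentially in $k$ times the number of \emph{independent} blocks. The comparison has only a small additive loss, so it can be iterated along a normal series. Representations of large dimension are handled directly. What remains are the representations of small dimension with few independent blocks. We show that there are few of them, and this is the only place where $S$ and $D$ are used.

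Several ingredients have precedents. The division into spread and concentrated parts goes back to Kahn and Szemer\'edi~\cite{FKS89}. Balancing the rank of an orbit against the number of orbits of that rank is the method used in~\cite{ALW01,MW04} for orbits in modules. Our counting argument builds on the packing arguments of~\cite{LW93,HRV93}; see~\cite{Jez26} for recent bounds on the number of representations of a given dimension.

\subsection{Banach space valued concentration}

As in~\cite{Nao12}, our deviation estimates come from uniform smoothness. Call a normed space \emph{$s$-smooth} if all of its vectors satisfy
$$
\|x+y\|^2+\|x-y\|^2\le2\|x\|^2+2s\|y\|^2.
$$
For $p\ge2$ the Schatten norm $\|\cdot\|_{S_p}$ is $(p-1)$-smooth~\cite{BCL94}. We need a version of the Azuma inequality in which the tail is determined by a prescribed set of linear functionals.

\begin{theorem}\label{thm:azuma}
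Let $Y$ be a finite dimensional real $s$-smooth normed space, and let $K$ be a nonempty subset of the unit ball of $Y^*$. Let $Z_1,\ldots,Z_k$ be independent random vectors taking finitely many values in the unit ball of $Y$. Suppose that $\theta>0$ and $\mu\ge0$ satisfy $\E e^{\theta\phi(Z_i)}\le e^\mu$ for all $i$ and all $\phi\in K$. Then for every $u>0$,
$$
\Pr\Big[\max_{j\le k}\,\sup_{\phi\in K}\phi(Z_1+\cdots+Z_j)\ge\sqrt{2sk}+u\Big]\le e^{k\mu-\theta u}.
$$
\end{theorem}

This is an instance of the passage from regret bounds to martingale inequalities that was developed by Rakhlin and Sridharan~\cite{RS17}. We include a short proof.

In the sequel $C$ denotes a universal constant that may change from one occurrence to the next. Representations are unitary and are counted up to equivalence.

\section{The Azuma inequality for a set of functionals}\label{sec:azuma}

\begin{proof}[Proof of Theorem~\ref{thm:azuma}]
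The hypothesis passes to the closed convex hull of $K$, so assume that $K$ is closed and convex. Put $h(x)=\max_{\phi\in K}\phi(x)$ and $a=\sqrt{2sk}$, and consider the convex function
$$
\Phi(x)=\inf_{y\in Y}\Big(h(y)+\frac{\|x-y\|^2}{2a}\Big).
$$
Since $h$ is $1$-Lipschitz, $h-a/2\le\Phi\le h$. Subadditivity of $h$ and smoothness of $Y$ give, respectively,
$$
\Phi(x+z)\le\Phi(x)+h(z)\qquad\text{and}\qquad\Phi(x+z)+\Phi(x-z)\le2\Phi(x)+\frac sa\|z\|^2.
$$
Let $\phi_x$ be a subgradient of $\Phi$ at $x$. The first inequality shows that $\phi_x\le h$, and hence $\phi_x\in K$. The second, together with $\Phi(x-z)\ge\Phi(x)-\phi_x(z)$, shows that $\Phi(x+z)\le\Phi(x)+\phi_x(z)+s/a$ when $\|z\|\le1$. Writing $W_j=Z_1+\cdots+Z_j$, we obtain the pointwise bound
$$
h(W_j)\le\frac a2+\frac{sk}a+\sum_{i=1}^j\phi_{W_{i-1}}(Z_i)=\sqrt{2sk}+\sum_{i=1}^j\phi_{W_{i-1}}(Z_i).
$$
The process $\exp\big(\theta\sum_{i\le j}\phi_{W_{i-1}}(Z_i)-j\mu\big)$ is a nonnegative supermartingale starting at $1$. The maximal inequality for such processes finishes the proof.
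\end{proof}

A real random variable $\xi$ is \emph{$\sigma$-sub-Gaussian} if $\E e^{\theta\xi}\le e^{\sigma^2\theta^2/2}$ for all $\theta\in\R$. By H\"older's inequality the least such $\sigma$ is a subadditive function of $\xi$, with no independence assumption.

\begin{corollary}\label{cor:matrix}
Let $X_1,\ldots,X_k$ be independent, finitely valued, Hermitian $d\times d$ matrices with $\|X_i\|\le1$. Let $K$ be a nonempty set of Hermitian matrices $M$ such that $\|M\|_{S_1}\le2$ and every $\tr(MX_i)$ is $\sigma$-sub-Gaussian. Then for $u>0$,
$$
\Pr\Big[\sup_{M\in K}\sum_{i=1}^k\tr(MX_i)\ge11\sqrt{k\log(2d)}+u\Big]\le\exp\Big(-\frac{u^2}{2k\sigma^2}\Big).
$$
\end{corollary}

\begin{proof}
Take $p=2+\log d$, so that $\|X_i\|_{S_p}\le e$ and $p-1\le2\log(2d)$. Apply Theorem~\ref{thm:azuma} in $S_p$ to the vectors $X_i/e$ and the functionals $\frac12\tr(M\,\cdot)$, and optimize over $\theta$.
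\end{proof}

In particular, let $\pi$ be a nontrivial irreducible representation of dimension $d$. Taking $K=\{\pm vv^*:\|v\|=1\}$ and $\sigma=1$ gives the familiar estimate
\begin{equation}\label{eq:basic}
\e^2k\ge2000\log(2d)\quad\Longrightarrow\quad\Pr\big[\|A_\pi\|>\e/2\big]\le e^{-\e^2k/32}.
\end{equation}

\section{Representations of large dimension}\label{sec:large}

When $d$ is large we need a much smaller probability of failure than in~\eqref{eq:basic}, and we must allow $k<\log d$.

\begin{proposition}\label{prop:large}
Let $\pi$ be irreducible of dimension $d\ge2$. If $\delta\in(0,\frac12)$ and $\delta^2k\ge C\log(k\log(2d))$, then
$$
\Pr\big[\|A_\pi\|>10\delta\big]\le2^kd^{-\delta k}+2^{k+1}e^{-\delta^3k^2/8}.
$$
\end{proposition}

The examples of Lovett, Moore and Russell~\cite{LMR15} show that the hypothesis must depend on $d$. Write $\tau=\frac1d\tr$. For a Hermitian matrix $W$, let $P(W,t)$ be the spectral projection corresponding to $(t,\infty)$, and put $\nu(W,t)=\tau(P(W,t))$.

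\begin{lemma}\label{lem:perturb}
Let $W,X$ be Hermitian with $\|X\|\le1$, let $\delta\in(0,1)$, and put $b=2/\delta$ and $P=P(W,t-b)$. Then
$$
\nu(W+X,t+2\delta)\le\nu(W,t)+\delta^{-2}\tau\big((PXP)^2\big).
$$
\end{lemma}

\begin{proof}
Let $v$ be a unit vector annihilated by both $P(W,t)$ and $P(PXP,\delta)$, and put $z=\|v-Pv\|$. Then $\langle Wv,v\rangle\le t-bz^2$ and $\langle Xv,v\rangle\le\delta+2z+z^2$. Their sum is at most $t+\delta+1/(b-1)\le t+2\delta$. By the min-max principle, $\nu(W+X,t+2\delta)\le\nu(W,t)+\nu(PXP,\delta)$. Finally, $\nu(PXP,\delta)\le\delta^{-2}\tau((PXP)^2)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
Put $X_i=\frac12(\pi(g_i)+\pi(g_i)^*)$, $W_j=X_1+\cdots+X_j$ and $p=\delta^2k/2\ge2$. Equip the Hermitian matrices with the norm $\|W\|_p=(\tau|W|^p)^{1/p}$, which is at most the operator norm. A functional of norm at most $1$ is therefore of the form $\tr(M\,\cdot)$ with $\|M\|_{S_1}\le1$. The variable $\xi=\tr(MX_i)$ has mean zero and $|\xi|\le1$, and Schur orthogonality gives $\E\xi^2\le1/d$. For $\theta=\log d$ it follows that $\E e^{\theta\xi}\le1+e^\theta\E\xi^2\le2$.

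By Theorem~\ref{thm:azuma}, with probability at least $1-2^kd^{-\delta k}$ we have $\|W_j\|_p\le2\delta k$ for all $j\le k$. In that case
\begin{equation}\label{eq:base}
\nu(\pm W_j,6\delta k)\le\alpha_0:=e^{-p}\qquad(0\le j\le k).
\end{equation}

Put $\alpha_{l+1}=\alpha_l^{3/2}$, and let $m$ be the least positive integer with $\alpha_m<1/d$. Then $m\le1+3\log\log(2d)$, so for $b=2/\delta$ we have $mb\le\delta k$. We define thresholds $t_j$ recursively, starting from $t_0=6\delta k$. Given $t_j$, write $P_{j,l}=P(W_j,t_j+lb)$. Call step $j+1$ \emph{bad} if for some $0\le l<m$,
$$
\tau(P_{j,l})\le\alpha_l\qquad\text{and}\qquad\tau\big((P_{j,l}X_{j+1}P_{j,l})^2\big)>\delta^2\alpha_{l+1}/k.
$$
Set $t_{j+1}=t_j+1$ if the step is bad, and $t_{j+1}=t_j+2\delta$ otherwise.

For a fixed orthogonal projection $P$, Schur's lemma gives
$$
\E\,\tau\big((PX_{j+1}P)^2\big)\le\E\,\tau\big(P\pi(g_{j+1})P\pi(g_{j+1})^*\big)=\tau(P)^2.
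$$
Conditionally on the past, each step is therefore bad with probability at most
$$
mk\delta^{-2}\sqrt{\alpha_0}\le k^3e^{-\delta^2k/4}\le e^{-\delta^2k/8}.
$$
Hence, with probability at least $1-2^ke^{-\delta^3k^2/8}$, there are at most $\delta k$ bad steps, and then $t_k\le9\delta k$.

Assume~\eqref{eq:base}, so that $\tau(P_{j,0})\le\alpha_0$ for all $j$. We claim that $\tau(P_{j,l})\le j\alpha_l/k$ for $1\le l\le m$. This is clear for $j=0$. A bad step does not increase any of these traces, because $\|X_{j+1}\|\le1$. In any other step, the inductive hypothesis and Lemma~\ref{lem:perturb} with $t=t_j+lb$ give $\tau(P_{j+1,l})\le\tau(P_{j,l})+\alpha_l/k$. This proves the claim.

In particular $\tau(P_{k,m})<1/d$, so $P_{k,m}=0$. All eigenvalues of $W_k$ are thus at most $t_k+mb\le10\delta k$. The same argument applies to $-W_k$.
\end{proof}

\section{Independent blocks and small set expansion}\label{sec:blocks}

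We begin with a standard fact about normal series.

\begin{lemma}\label{lem:series}
If $n\ge16$, there are normal subgroups $\Gamma=\Gamma_0\ge\cdots\ge\Gamma_\ell=1$ of $\Gamma$, with $\ell\le C(\log\log n)^2$, such that each $\Gamma_j/\Gamma_{j+1}$ is Abelian or a direct product of non-Abelian simple groups.
\end{lemma}

\begin{proof}
Put $Q_0=1$. Let $R_i/Q_i$ be the solvable radical of $\Gamma/Q_i$, and let $Q_{i+1}/R_i$ be the socle of $\Gamma/R_i$. This socle is a product of, say, $t_i$ non-Abelian simple groups, and $\Gamma/Q_{i+1}$ embeds in its outer automorphism group. By Schreier's conjecture (outer automorphism groups of finite simple groups are solvable), the non-Abelian composition factors of $\Gamma/Q_{i+1}$ are those of a permutation group of degree $t_i$. Each of them has order divisible by $4$, so $4^{t_{i+1}}$ divides $t_i!$, and $t_{i+1}\le t_i/2$. Since $t_0\le\log_2n$, the process ends after $O(\log\log n)$ rounds. Refine each $R_i/Q_i$ by its derived series, which has length $O(\log\log n)$ by~\cite{Gla89}.
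\end{proof}

Fix such a series. Let $\pi$ be a nontrivial irreducible representation of $\Gamma$ on a space $V$ of dimension $d$, and put $H=\pi(\Gamma)$. The \emph{level} of $\pi$ is the largest $j$ such that $\pi(\Gamma_j)\ne1$.

Let $E$ be the subgroup generated by the components of $H$, that is, by its quasisimple subnormal subgroups. Recall that $E$ is the central product of the components, and that it centralizes every solvable normal subgroup of $H$; see~\cite[\S31]{Asc00}. Fix a maximal Abelian normal subgroup $B$ of $H$, chosen to contain $\pi(\Gamma_j)$ if the latter is Abelian, and put
$$
N=BE.
$$
If $\pi(\Gamma_j)$ is not Abelian then it is a product of components. In either case $\pi(\Gamma_j)\le N$.

Let $V=\bigoplus_{x\in\Omega}V_x$ be the decomposition into isotypic components of $N$, which we call \emph{blocks}. By Clifford's theorem $\Gamma$ permutes the blocks transitively. Let $\pi^\circ$ be the representation of $\Gamma$ on the functions of mean zero on $\Omega$. It has no nonzero invariant vector, and it is trivial on $\Gamma_j$. Thus
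\begin{equation}\label{eq:level}
\text{every irreducible constituent of $\pi^\circ$ is nontrivial and has smaller level than $\pi$.}
\end{equation}
If $|\Omega|=1$ we interpret $\|A_{\pi^\circ}\|$ as $0$.

A \emph{coefficient} of the block $x$ is a function on $N$ of the form $h\mapsto\Re\tr(M\,h|_{V_x})$, where $M$ is an operator on $V_x$. Call $\Delta\subseteq\Omega$ \emph{independent} if
$$
\E_{h\in N}\prod_{x\in\Delta'}f_x(h)=0
$$
whenever $\emptyset\ne\Delta'\subseteq\Delta$ and each $f_x$ is a coefficient of $x$. Since $N$ is normal in $H$, translates of independent sets are independent. Let $\rho(\pi)$ be the largest size of an independent set, and define the \emph{complexity} of $\pi$ to be $\max\{\rho(\pi),\log_2d\}$.

\begin{proposition}\label{prop:blocks}
If $\eta\in(0,1)$ and $\eta^2k\ge500\log(2d)$, then
$$
\Pr\big[\|A_\pi\|>\|A_{\pi^\circ}\|+2\eta\big]\le\exp\big(-\eta^3\rho(\pi)k/32\big).
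$$
\end{proposition}

\begin{proof}
We may assume that $\rho=\rho(\pi)\ge1$. Split each unit vector $v\in V$ as $v=u+w$, where $w$ is the sum of those block components $v_x$ for which $\|v_x\|^2>1/(\eta|\Omega|)$. The function $f(x)=\|w_x\|$ has $\sum_xf(x)^2\le1$ and is supported on at most $\eta|\Omega|$ points. Separating $f$ into its mean and a function of mean zero gives
\begin{equation}\label{eq:small}
|\langle A_\pi w,w\rangle|\le\frac1k\sum_{i=1}^k\sum_{x\in\Omega}f(x)f(g_ix)\le\|A_{\pi^\circ}\|+\frac{\big(\sum_xf(x)\big)^2}{|\Omega|}\le\|A_{\pi^\circ}\|+\eta.
\end{equation}

We claim that for fixed $v$ and random $g$, the variable
$$
\xi=\Re\big(\langle\pi(g)v,v\rangle-\langle\pi(g)w,w\rangle\big)=\Re\big(\langle\pi(g)u,v\rangle+\langle\pi(g)w,u\rangle\big)
$$
is $2/\sqrt{\eta\rho}$-sub-Gaussian. Realize $\pi(g)$ as $hy$, where $h\in N$ and $y\in H$ are uniform and independent, and condition on $y$. Then $\xi=\sum_xf_x(h)$, where
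$$
f_x(h)=\Re\big(\langle h(yu)_x,v_x\rangle+\langle h(yw)_x,u_x\rangle\big)
$$
is a coefficient of $x$. The block components of $u$ and $yu$ have norm at most $(\eta|\Omega|)^{-1/2}$, so the numbers $a_x=\max_h|f_x(h)|$ satisfy
$$
\sum_xa_x^2\le\frac1{\eta|\Omega|}\sum_x\big(\|v_x\|+\|(yw)_x\|\big)^2\le\frac4{\eta|\Omega|}.
$$

We now use the Riesz product argument behind Rudin's inequality~\cite{Rud60}. When $a_x\ne0$, convexity gives $e^{\theta f_x}\le\cosh(\theta a_x)+(f_x/a_x)\sinh(\theta a_x)$. Multiplying over an independent set $\Delta$ and averaging over $h$ shows that $\sum_{x\in\Delta}f_x$ is $(\sum_{x\in\Delta}a_x^2)^{1/2}$-sub-Gaussian. Take $|\Delta|=\rho$. By transitivity,
$$
\xi=\frac{|\Omega|}\rho\,\E_{\gamma\in\Gamma}\sum_{x\in\gamma\Delta}f_x.
$$
By subadditivity and the Cauchy-Schwarz inequality, $\xi$ is sub-Gaussian with constant
$$
\frac{|\Omega|}\rho\,\E_{\gamma\in\Gamma}\Big(\sum_{x\in\gamma\Delta}a_x^2\Big)^{1/2}\le\frac{|\Omega|}\rho\Big(\frac\rho{|\Omega|}\sum_{x\in\Omega}a_x^2\Big)^{1/2}\le\frac2{\sqrt{\eta\rho}}.
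$$
This holds for every $y$, which proves the claim.

Apply Corollary~\ref{cor:matrix} to the set of all matrices $\pm(vv^*-ww^*)$, with deviation $\eta k/2$. With probability at least $1-\exp(-\eta^3\rho k/32)$, every unit vector $v$ satisfies $|\langle A_\pi v,v\rangle-\langle A_\pi w,w\rangle|\le\eta$. Combine this with~\eqref{eq:small}.
\end{proof}

\section{Counting representations of low complexity}\label{sec:count}

In this section $\Gamma,S,D$ are as in Theorem~\ref{thm:main}, and $\kappa=|S|\log D$.

\begin{proposition}\label{prop:count}
For $r\ge2$, the number of nontrivial irreducible representations of $\Gamma$ of complexity at most $r$ is at most
$$
\exp\big(C\kappa r^8(\log r)^2+Cr\log\log n\big).
$$
\end{proposition}

The exponent is polynomial in $r$, although the dimensions may be as large as $2^r$. We use three consequences of the classification.
\begin{itemize}
\item[(F1)] For $M\ge2$, a group generated by $t$ elements has at most $\exp(Ct(\log M)^2)$ normal subgroups of index at most $M$ (Lubotzky~\cite{Lub01}).
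\item[(F2)] A finite quasisimple group has at most $Cd^2$ irreducible representations of dimension at most $d$. Indeed, by Liebeck and Shalev~\cite{LS05}, the sum $\sum_\chi\chi(1)^{-2}$ over its irreducible characters is bounded by a universal constant.
\item[(F3)] A non-Abelian finite simple group $T$ satisfies $|\Out(T)|\le C\log|T|$; see the tables in~\cite{Atlas}.
\end{itemize}

Linear characters will be written additively, with values in $\R/\Z$. A \emph{signed sum} is a linear combination with coefficients in $\{-1,0,1\}$. A subset of an Abelian group is \emph{dissociated} if no nontrivial signed sum of its elements vanishes. Every element of a set is a signed sum of the elements of any maximal dissociated subset. Moreover, suppose that the elements of a dissociated set $J$ are integer combinations of $q$ fixed elements, with coefficients of absolute value at most $a$. The subset sums of $J$ are distinct, so $2^{|J|}\le(2a|J|+1)^q$, and therefore
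\begin{equation}\label{eq:diss}
|J|\le Cq\log(2aq).
\end{equation}

\begin{lemma}\label{lem:structure}
Let $\pi$ have complexity at most $r$, where $r\ge2$, and keep the notation of Section~\ref{sec:blocks}. Let $\chi_x$ be the character by which $B$ acts on $V_x$. Then all the $\chi_x$ are signed sums of a fixed set of at most $r$ of them. Moreover, $Z(N)=B$, the group $N/B$ is a direct product of non-Abelian simple groups, and $[H:N]\le\exp(Cr^3)$.
\end{lemma}

\begin{proof}
Blocks whose characters are distinct and form a dissociated set are independent, as one sees by averaging over cosets of $B$. Hence a maximal dissociated subset $\{\chi_1,\ldots,\chi_q\}$ of $\{\chi_x\}$ has $q\le r$, which is the first assertion. Since $B$ acts faithfully, $\chi_1,\ldots,\chi_q$ generate its dual group.

Maximality of $B$ will be used in the following form:
\begin{equation}\label{eq:maximal}
\text{an Abelian normal subgroup of $H$ that centralizes $B$ is contained in $B$.}
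\end{equation}
In particular $Z(E)\le B$ and $Z(N)=B$, and $N/B\cong E/Z(E)$ is the direct product of the simple groups $T/Z(T)$, where $T$ ranges over the components.

We next bound the number $t$ of components. Let $I_x$ be the set of components acting nontrivially on $V_x$. An irreducible representation of a central product is a tensor product, and nontrivial irreducible representations of perfect groups have dimension at least $2$. Thus $|I_x|\le\log_2d\le r$, and no $T\in I_x$ fixes a nonzero vector of $V_x$. Choose blocks $x_1,x_2,\ldots$ so that each $I_{x_i}$ contains a component that lies in no earlier $I_{x_j}$, until all components are covered. These blocks are independent: in any nonempty subfamily, take the last block and average over cosets of its new component. So there are at most $r$ of them, and $t\le r^2$.

Let $H_1$ be the centralizer of $B$ in $H$. The coset of $H_1$ containing a given element is determined by the images of $\chi_1,\ldots,\chi_q$, so $[H:H_1]\le d^r\le2^{r^2}$.

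Let $F$ be the Fitting subgroup of $H_1$. By~\eqref{eq:maximal}, $Z(F)=B$. If $F$ had nilpotency class $c\ge3$, then the term $\gamma_{c-1}(F)$ of its lower central series would be Abelian, hence central by~\eqref{eq:maximal}, which is impossible. Therefore $[F,F]\le B$. For $i\le q$ put
$$
F_i=\{f\in F:\ \chi_i([f,f'])=0\text{ for all }f'\in F\}.
$$
These subgroups are normalized by $H_1$, and their intersection in $F$ is $B$. An element of $F\smallsetminus F_i$ acts on the $\chi_i$-eigenspace of $B$ as an operator conjugate to a nontrivial scalar multiple of itself, so its trace there is zero. Representatives of distinct cosets of $F_i$ thus act as orthogonal operators for the trace inner product. It follows that $[F:F_i]\le d^2\le2^{2r}$, and so $|F/B|\le2^{2r^2}$.

Each $F/F_i$ has at most $2^{4r^2}$ automorphisms. Hence a subgroup of index at most $2^{4r^3}$ in $H_1$ acts trivially on $F/B$. The automorphism of $F$ induced by an element $y$ of this subgroup is determined by the homomorphism $f\mapsto[y,f]$ from $F/B$ to $B$. As $B$ embeds in $(\R/\Z)^q$, there are at most $|F/B|^r\le2^{2r^3}$ such homomorphisms. So the centralizer $H_2$ of $F$ in $H_1$ satisfies $[H_1:H_2]\le2^{6r^3}$.

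The generalized Fitting subgroup of $H_1$ is $FE$, and it contains its own centralizer in $H_1$~\cite[\S31]{Asc00}. By~\eqref{eq:maximal} this centralizer is $B$. Consequently the kernel of the natural map $H_2\to\Out(E)$ is $BE=N$. Since $E$ is perfect, $\Out(E)$ embeds in $\Out(E/Z(E))$, and thus
$$
[H_2:N]\le t!\prod_T|\Out(T/Z(T))|.
$$
Jordan's theorem~\cite{Col07} gives $\log|T/Z(T)|\le Cd^2$. By (F3) we conclude that $[H_2:N]\le t!\,(Cd^2)^t\le\exp(Cr^3)$. Multiplying the three indices proves the lemma.
\end{proof}

The next lemma is where the diameter enters.

\begin{lemma}\label{lem:characters}
Let $m,M\ge2$ be integers, and let $\Lambda$ be a normal subgroup of $\Gamma$ of index at most $M$. The number of $\psi\in\Hom(\Lambda,\R/\Z)$ whose $\Gamma$-orbit has no dissociated subset of size greater than $m$ is at most $\exp\big(C\kappa m^2(\log(mM))^2\big)$.
\end{lemma}

\begin{proof}
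Put $M_0=[\Gamma:\Lambda]$, and write $\bar x$ for the image of $x\in\Lambda$ in the additive group $\Lambda/[\Lambda,\Lambda]$. The group $\Gamma$ acts on this group by conjugation, and on its characters by $(g\psi)(v)=\psi(g^{-1}v)$. Choose coset representatives $\sigma:\Gamma/\Lambda\to\Gamma$, and define
$$
b(g)=\sum_{y\in\Gamma/\Lambda}\overline{g\,\sigma(y)\,\sigma(gy)^{-1}}.
$$
Then
\begin{equation}\label{eq:cocycle}
b(gg')=b(g)+g\,b(g')\quad(g,g'\in\Gamma),\qquad b(x)=M_0\bar x\quad(x\in\Lambda).
\end{equation}

Partition $\R/\Z$ into $4mD$ arcs of equal length. For each nonzero $\psi$ to be counted, choose a maximal dissociated subset $\psi_1=\psi,\psi_2,\ldots,\psi_q$ of its orbit. The \emph{type} of $\psi$ consists of the number $q\le m$ and the following data.
\begin{itemize}
\item For each $s\in S\cup S^{-1}$ and $i\le q$, an expression of $s\psi_i$ as a signed sum of $\psi_1,\ldots,\psi_q$.
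\item For each such $s$ and $i$, the arc that contains $\psi_i(b(s))$.
\item The set $R$ of all $z\in\Z^q$ with $\|z\|_\infty\le m+1$ and $\sum_iz_i\psi_i=0$.
\end{itemize}
The set $R$ can be recovered from any maximal dissociated subset of it, which has size at most $Cm\log m$ by~\eqref{eq:diss}. So there are at most $\exp(C\kappa m^2(\log m)^2)$ types.

Suppose that $\psi$ and $\psi'$ have the same type. We claim that for every $g\in\Gamma$ there is a single vector $c\in\{-1,0,1\}^q$ such that
\begin{equation}\label{eq:same}
g\psi=\sum_ic_i\psi_i\qquad\text{and}\qquad g\psi'=\sum_ic_i\psi_i'.
\end{equation}
This is clear for $g=1$. Suppose that it holds for $g$, and let $s\in S\cup S^{-1}$. The first item of the type gives a vector $z\in\Z^q$ with $\|z\|_\infty\le m$ that represents both $sg\psi$ and $sg\psi'$. Choose $c\in\{-1,0,1\}^q$ representing $sg\psi$. Then $z-c\in R$, so $c$ represents $sg\psi'$ as well. The claim follows by induction.

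Put $\omega=\psi'-\psi$. By~\eqref{eq:same} and the second item of the type, $(g\omega)(b(s))$ is within $1/(4D)$ of $0$ for all $g\in\Gamma$ and $s\in S\cup S^{-1}$. If $x=s_1\cdots s_l\in\Lambda$ with $s_i\in S\cup S^{-1}$, then~\eqref{eq:cocycle} gives
$$
M_0\,\omega(x)=\sum_{i=1}^l\big((s_1\cdots s_{i-1})^{-1}\omega\big)(b(s_i)).
$$
When $\diam(\Gamma,S)\le D$, the image of $M_0\omega$ is therefore a subgroup of $\R/\Z$ lying within $\frac14$ of $0$, so it is trivial. When all elements of $\Gamma$ have order at most $D$, each summand has order at most $D$, and so it vanishes. In both cases $M_0\omega=0$.

By~\eqref{eq:same}, the orbit of $\omega$ lies in an Abelian group generated by $m$ elements. The orbit thus generates a group with at most $m$ generators and exponent dividing $M_0$, so of order at most $M^m$. The common kernel of the orbit is then a normal subgroup of $\Gamma$ of index at most $M^{m+1}$, and given this subgroup there are at most $M^m$ choices for $\omega$. By (F1), each type is shared by at most $\exp(C|S|m^2(\log M)^2)$ characters.
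\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
For each $\pi$ of complexity at most $r$, put $\Lambda=\pi^{-1}(N)$, choose an irreducible constituent $\vartheta$ of $\pi|_\Lambda$, and let $\Sigma$ be the group of all $x\in\Lambda$ for which $\vartheta(x)$ is scalar. We count the possibilities in stages.

By Lemma~\ref{lem:structure} we have $[\Gamma:\Lambda]\le\exp(Cr^3)$. So (F1) leaves at most $\exp(C|S|r^6)$ choices for $\Lambda$.

The group $\Lambda/\Sigma$ is a quotient of $N/B$, and at most $r$ components act nontrivially on any block. Hence $\Lambda/\Sigma$ is a product of at most $r$ non-Abelian simple groups. The group $\Lambda$ has at most $\log_2n$ normal subgroups with non-Abelian simple quotient, because it maps onto the product of these quotients. So there are at most $(1+\log_2n)^r$ choices for $\Sigma$.

The projective representation of $\Lambda/\Sigma$ defined by $\vartheta$ lifts to a tensor product of irreducible representations of the universal covers of the simple factors, each of dimension at most $2^r$. By (F2), there are at most $\exp(Cr^2)$ choices for its equivalence class.

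Now suppose that $(\pi,\vartheta)$ and $(\pi',\vartheta')$ give the same $\Lambda$, the same $\Sigma$ and the same projective class. Then $\vartheta'$ is equivalent to the twist of $\vartheta$ by some $\psi\in\Hom(\Lambda,\R/\Z)$. Put $\Lambda_0=\bigcap_{g\in\Gamma}g\Sigma g^{-1}$. The constituents of $\pi|_\Lambda$ are the conjugates of $\vartheta$, so
$$
\Lambda_0=\pi^{-1}(Z(N))=\pi^{-1}(B),
$$
and likewise for $\pi'$. On $\Lambda_0$ the representations $\vartheta$ and $\vartheta'$ act by characters $\chi$ and $\chi'$, and $\psi|_{\Lambda_0}=\chi'-\chi$. By Lemma~\ref{lem:structure}, all conjugates of $\psi|_{\Lambda_0}$ are signed sums of at most $2r$ fixed characters. Since $\Lambda/\Lambda_0\cong N/B$ is perfect, restriction of linear characters from $\Lambda$ to $\Lambda_0$ is injective. So by~\eqref{eq:diss}, dissociated subsets of the orbit of $\psi$ have size at most $Cr\log r$. Lemma~\ref{lem:characters} now leaves at most $\exp(C\kappa r^8(\log r)^2)$ choices for $\psi$, and hence for $\vartheta'$.

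Finally, by Frobenius reciprocity, at most $[\Gamma:\Lambda]$ irreducible representations of $\Gamma$ lie over a given irreducible representation of $\Lambda$. Multiplying these bounds proves the proposition.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Put $L=\log n$, $\kappa=|S|\log D$ and $r=(L/\kappa)^{1/9}$. Then $r\le2L^{1/9}$ and $L/r=\kappa r^8$. The hypothesis~\eqref{eq:main} reads
\begin{equation}\label{eq:k}
k\ge\frac{C_0(\log L)^6}{\e^3}\cdot\frac Lr,
\end{equation}
where we take $C_0$ large compared with all the preceding universal constants.

If $r\le40/\e$, then $k\ge C_0L/(40\e^2)$. In this case~\eqref{eq:basic} and a union bound over the at most $n$ irreducible representations prove the theorem. So assume that $r>40/\e$. Put $\delta=\e/20$ and $\eta=\e/(4\ell)$, with $\ell$ as in Lemma~\ref{lem:series}. Divide the nontrivial irreducible representations $\pi$ into three classes, writing $d=\dim\pi$.

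\emph{Complexity at most $r$.} By Proposition~\ref{prop:count} there are at most $\exp(C(L/r)(\log L)^2)$ such representations. Since $\log(2d)\le r+1$, the estimate~\eqref{eq:basic} applies to each of them. By~\eqref{eq:k}, they all satisfy $\|A_\pi\|\le\e/2$, except with probability $e^{-\e^2k/64}$.

\emph{Dimension greater than $2^r$.} By~\eqref{eq:k}, $\delta^3k$ is at least a large multiple of $L^{8/9}$. As $\delta^2k=k^{1/3}(\delta^3k)^{2/3}$ and $d\le n$, Proposition~\ref{prop:large} applies. Using $\delta r>2$ we get
$$
\Pr\big[\|A_\pi\|>\e/2\big]\le2^{-\delta rk/2}+e^{-\delta^3k^2/16}\le n^{-4}.
$$

\emph{Dimension at most $2^r$ and $\rho(\pi)>r$.} Since $\ell\le C(\log L)^2$, inequality~\eqref{eq:k} shows that $\eta^3k$ is at least a large multiple of $L/r$. So Proposition~\ref{prop:blocks} applies, and gives
$$
\Pr\big[\|A_\pi\|>\|A_{\pi^\circ}\|+2\eta\big]\le e^{-\eta^3rk/32}\le n^{-4}.
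$$

The total probability of these exceptional events is at most $e^{-\e^2k/64}+n^{-3}\le\exp(-L^{8/9})$. Outside them, every nontrivial irreducible $\pi$ satisfies
$$
\|A_\pi\|\le\max\big\{\e/2,\ \|A_{\pi^\circ}\|+2\eta\big\}.
$$
By~\eqref{eq:level} and induction on $j$, a representation of level $j$ has $\|A_\pi\|\le\e/2+2\eta(j+1)$. Since $j<\ell$, we conclude that $\lambda(G)\le\e/2+2\eta\ell=\e$.\qed

\section{Proof of Corollary~\ref{cor:equiv}}

Clearly (1) implies (2), with a smaller value of $c$. A regular graph on $n$ vertices with $\lambda_2\le1-c$ has diameter $O(c^{-1}\log n)$, so (2) implies (3), again with a smaller $c$. If (3) holds, apply Theorem~\ref{thm:main} with $D=1+\diam(\Gamma_j,S_j)$ and $\e=1/\log\log n_j$. The right-hand side of~\eqref{eq:main} is then at most $(\log n_j)^{1-c/9+o(1)}$, so (1) holds with $c/10$ in place of $c$.\qed

\end{document}
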